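\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\zb{{\bar z}}
\def\d{\partial}
\def\al{\alpha}
\def\ga{\gamma}
\def\CF{{\cal F}}
\def\CO{{\cal O}}
\def\tr{\mathop{\rm tr}}
\def\vev#1{\langle #1\rangle}

\begin{document}

\centerline{\LARGE On The Exact Crossover Of The Non-Abelian}
\bigskip
\centerline{\LARGE Random Vector Potential Model.}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract.\\
We study $N\geq 2$ massless Dirac fermions in a Gaussian random $SU(N)$ gauge field, on a cylinder threaded by a constant flux. We obtain the quenched free energy and all the Lyapunov exponents along the whole flow from the pure to the strong disorder fixed point. They are given by the energy and the momenta of a radial Toda chain, which for $N=2$ is the Painlev\'e III equation. This determines the quenched connected correlation functions of any number of Cartan currents at zero momentum, with arbitrary chiralities. The derivation identifies the density of zero modes of the Dirac operator with a ground state matrix element of the supersymmetric $CP^{N-1}$ model. The known algebraic formula for the chiral correlation functions holds to all orders in the disorder, but not beyond: the current two-point function decays exponentially.
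\vskip 1cm

Dirac fermions in a non-abelian random vector potential are well understood at the two ends of their renormalization group flow. Weak disorder is marginally relevant \cite{NTW,MCW}, and its beta function is known to four loops \cite{LW}. Infinitely strong disorder is described by a conformal field theory, which has been solved in several ways \cite{NTW,MCW,Strong}.

In between, the main exact statement is due to Bernard \cite{B}. From the Polyakov-Wiegmann formula and the Wick theorem, he found that the quenched connected correlation functions of currents of one chirality are those of the pure system, whatever the strength of the disorder. Three points were left open. Correlation functions mixing the two chiralities were not computed. The result contradicts the replica argument of Nersesyan, Tsvelik and Wenger \cite{NTW}, by which the $SU(N)$ currents become massive. Finally, the supersymmetry of the model was seen to resemble that of a topological field theory, and it was asked whether this could be put to use.

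We use the third point to make progress on the first two. The result, eqs.(\ref{toda},\ref{main}), is an exact finite size scaling function, valid for every $N$ and at every scale. It covers both chiralities, and it decides the disagreement in favour of ref.\cite{NTW}. We know of no earlier exact result at finite $N$ which connects the two fixed points.

Several ingredients are borrowed. Writing a supersymmetric theory as an equation driven by white noise goes back to refs.\cite{Nic}, and the sigma model we meet is Witten's topological one \cite{W}. Bykov \cite{By} showed that the supersymmetric $CP^{N-1}$ model is a gauged chiral Gross-Neveu model. Its ground states were computed by Cecotti and Vafa \cite{CV}, whose equations were applied to polymers by Fendley and Saleur \cite{FS}. The new step is to relate these ground states to the quenched average of the logarithm of the Dirac determinant.

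The derivation is a field theory computation, not a constructive proof. It uses functional integrals, it assumes as usual that the scaling limit does not depend on the cut-off, and it relies on the published properties of the sigma model listed in Section 2 iii). We test the result against both fixed points, against the large $N$ limit, and against a semi-classical computation given in the Appendix.

\section{The model on a cylinder.}

\noindent {\it i) Notations.}

Let $z=x+iy$ and $d^2z=dx\,dy$. We write the $\zb$ component of the gauge field as $A=\sum_aA^aT^a$, where the $A^a$ are complex and the $T^a$ are traceless hermitian matrices with $\tr T^aT^c=\delta^{ac}$. The measure is that of ref.\cite{B}:
\begin{equation}
P[A]=\exp\Big[-t\int\frac{d^2z}{\pi}\sum_a|A^a|^2\Big],\qquad t=\frac1\sigma .
\label{pa}
\end{equation}
The covariance is first smeared over a length $\ell$, so that the samples are smooth. The scaling limit is $\ell\to0$, $t\to\infty$ at fixed $\Lambda\propto\ell^{-1}e^{-t/2N}$. This flow has the sign found in refs.\cite{NTW,MCW}, opposite to the one quoted in ref.\cite{B}. We recover it in the Appendix.

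The effective action of a sample is \cite{PW}:
\begin{equation}
W[A]=\log|{\rm Det}(\d_\zb+A)|^2-\int\frac{d^2z}{\pi}\tr A^\dagger A ,
\label{pw}
\end{equation}
where the chiral determinant is holomorphic in $A$. The quenched connected correlation functions of the currents $J^a_z$ and $J^a_\zb$ are obtained by applying $\pi\delta/\delta b^a$ and $\pi\delta/\delta\bar b^a$ to $\Gamma[b]=\overline{W[A+b]}$. We drop from $\Gamma$ the constant coming from $\overline{\tr A^\dagger A}$.

We work on a cylinder of radius $R$ with antiperiodic fermions. Lengths are measured in units of $R$, so that $y\sim y+2\pi$. The only coupling is then:
\[
\mu=\Lambda R,\qquad \d_t=-\frac1{2N}\,\mu\d_\mu .
\]
The disorder fills the region $|x|<L/2$, and $L\to\infty$. The source is $b=-\al/2$, with $\al$ a constant traceless diagonal matrix, $\frac12>\al_1>\cdots>\al_N>-\frac12$. Equal eigenvalues are reached by continuity.

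Let $\CF(\al)$ be $\Gamma[b]$ per unit length of the disordered region. An imaginary part of $\al$ can be removed by a unitary gauge transformation, which preserves (\ref{pa}). Derivatives with respect to $b$ and to $\bar b$ therefore both reduce to $-\d_\al$. Thus $\CF$ generates the zero momentum correlation functions of the Cartan currents for any choice of chiralities. In the pure system $\CF=\frac N{12}-\sum_j\al_j^2$. The argument of ref.\cite{B} would give the same dependence on $\al$ for all $\mu$.

\bigskip
\noindent {\it ii) Fermi seas and Lyapunov exponents.}

We have $2(\d_\zb+b)=\d_x-h$ with $h=-i\d_y+\al$. On periodic functions, the eigenvalues of $h$ form a decreasing sequence $\al_j$, $j\in\mathbb Z$, with $\al_{j+N}=\al_j-1$. We denote the eigenfunctions by $e_j(y)$ and the gaps by $\Delta_j=\al_j-\al_{j+1}$. Consider the equation:
\begin{equation}
(\d_\zb+b+A)\psi=0 .
\label{dirac}
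\end{equation}
We say that a periodic solution is of type $(j,k)$ if it is $O(e^{\al_jx})$ as $x\to-\infty$ and $O(e^{\al_kx})$ as $x\to+\infty$. This problem has index $j-k+1$.

Let $Z_j[A]$ be the chiral determinant for the conditions $(j,j+1)$, normalized by $Z_j[0]=1$. It is the principal minor of the transfer matrix on the modes $i\leq j$, divided by its pure value. Multiplication by $e^z$ shows that $Z_{j+N}=Z_j$, and multiplication by $e^{z/2}$ shows that the determinant of the antiperiodic fermions is $Z_0$.

A generic sample has one solution $\psi_j$ of type $(j,j)$, up to a factor. By Cramer's rule, the coefficient of $e^{\al_jx}e_j$ in $\psi_j$ is multiplied by $Z_j/Z_{j-1}$ across the sample. We define:
\begin{equation}
F_j=\lim_{L\to\infty}\frac1L\,\overline{\log|Z_j|},\qquad
\ga_j=\al_j+F_j-F_{j-1},\qquad \rho_j=-\d_tF_j .
\label{defs}
\end{equation}
The $\ga_j$ are the growth rates of the $\psi_j$, i.e. the Lyapunov exponents. They satisfy $\ga_{j+N}=\ga_j-1$, while $\rho_{j+N}=\rho_j$. By eq.(\ref{pw}),
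\begin{equation}
\CF=\frac N{12}-\sum_{j=1}^N\al_j^2+2F_0 .
\label{ff}
\end{equation}

Our result is that, in the scaling limit, these quantities obey the Toda equations:
\begin{equation}
\d_t\ga_j=\rho_{j-1}-\rho_j,\qquad
\d_t\log\rho_j=\ga_{j+1}-\ga_j,\qquad
\prod_{j=1}^N\rho_j=\mu^{2N}.
\label{toda}
\end{equation}
They form the unique solution which is regular for all $\mu>0$ and has $\ga_j\to\al_j$ as $\mu\to0$. The generating function is:
\begin{equation}
\boxed{\ \CF=\frac N{12}-\sum_{j=1}^N\ga_j^2+2\sum_{j=1}^N\rho_j\ }
\label{main}
\end{equation}
The first equation in (\ref{toda}) follows from the definitions, and the third fixes the normalization of $\Lambda$. The real task is to derive the second.

\bigskip
\noindent {\it iii) The one dimensional case.}

We first solve an elementary version of the problem, which we will need in Section 3. Let $h$ be an $n\times n$ hermitian matrix with eigenvalues $\al_1>\cdots>\al_n$, and let $d\psi=(h\,dx+dX)\psi$. The entries of $X$ are independent complex Brownian motions of variance $2/t$ per unit length, which is the variance of each Fourier mode of $2A$.

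Let $P$ be the projector on the span of $j$ solutions. It diffuses on a Grassmannian. Take affine coordinates $Y$ centered at $P$. They are holomorphic, so there is no It\^o term, and at $Y=0$ we have $dY=(1-P)(h\,dx+dX)P$. The drift is $\d_{\bar Y}\tr(hP)$ and the diffusion operator is $\frac2t\d_Y\d_{\bar Y}$. Hence the stationary density is proportional to $e^{t\tr(hP)}$.

The logarithm of the volume spanned by the $j$ solutions is the real part of a holomorphic function plus $\frac12\log\det(1+Y^\dagger Y)$. Its drift is therefore $\tr(hP)+j(n-j)/t$. Averaging over $P$ gives $\ga_1+\cdots+\ga_j=\d_t\log\tau_j$, with $\tau_j\propto t^{j(n-j)}\int dP\,e^{t\tr(hP)}$. By the Harish-Chandra-Itzykson-Zuber formula:
\begin{equation}
\tau_j=\sum_{|I|=j}\ \frac{\exp\big(t\sum_{i\in I}\al_i\big)}{\prod_{i\in I,\,k\notin I}(\al_i-\al_k)}\ >0 .
\label{tau}
\end{equation}
The Cauchy-Binet formula gives $\tau_j=(-1)^{j(j-1)/2}\det(\d_t^{p+q}\tau_1)_{0\leq p,q<j}$. The Jacobi identity for these Hankel determinants then reads:
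\begin{equation}
\rho_j\equiv-\d_t^2\log\tau_j=\frac{\tau_{j+1}\tau_{j-1}}{\tau_j^2}.
\label{hirota}
\end{equation}
This implies the first two equations in (\ref{toda}), for an open chain. Eq.(\ref{tau}) is the familiar solution of that chain \cite{Moser}, and for $h=0$ it gives equally spaced exponents, as in ref.\cite{New}.

This argument does not extend to two dimensions. There the noise is local in $y$, so that it is not invariant under unitary rotations of the modes $e_j$.

\section{The hidden $(2,2)$ supersymmetry.}

\noindent {\it i) The density of zero modes.}

Any average with the measure (\ref{pa}) obeys the heat equation:
\begin{equation}
\d_\sigma\,\overline{\log|Z_j|^2}=\pi\int d^2z\sum_a
\overline{\frac{\delta^2\log|Z_j|^2}{\delta A^a(z)\,\delta\bar A^a(z)}} .
\label{heat}
\end{equation}
Since $Z_j$ is holomorphic, the right hand side vanishes to all orders in perturbation theory. This is the mechanism behind ref.\cite{B}. But $Z_j$ has zeros. Along a complex line $A+\epsilon\,\delta A$ we have:
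\begin{equation}
\d_\epsilon\d_{\bar\epsilon}\log|Z_j|^2=\pi\sum_{\epsilon_0}\delta^{(2)}(\epsilon-\epsilon_0),
\label{lelong}
\end{equation}
where $\epsilon_0$ runs over the values at which there is a solution $\psi$ of type $(j,j+1)$. These zeros are generically simple. Indeed, $\delta Z_j/\delta A^a$ is proportional to $\tilde\psi T^a\psi$, with $\tilde\psi$ the zero mode of the transposed operator, and for $N\geq2$ this does not vanish identically. So $\rho_j$ is positive, and it measures the density of samples which carry a zero mode.

\bigskip
\noindent {\it ii) The sigma model.}

To count zero modes, we divide out their normalization. Let $\phi^i=\psi^i/\psi^N$ be coordinates on $CP^{N-1}$. Each generator $T^a$ defines a holomorphic vector field $v_a$ on this space, and eq.(\ref{dirac}) becomes:
\begin{equation}
E^i\equiv D_\zb\phi^i+\sum_aA^av_a^i(\phi)=0,\qquad
D_\zb\phi=\d_\zb\phi+\sum_ab^av_a(\phi).
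\label{nic}
\end{equation}
Conversely, a lift of a solution of (\ref{nic}) obeys (\ref{dirac}) up to a scalar potential, which is removed by a rescaling $\psi\to e^f\psi$.

The map $\phi$ is defined as long as $\psi$ does not vanish. If a solution of type $(j,k)$ vanishes at $z_0$, division by $e^z-e^{z_0}$ gives a solution of type $(j,k+N)$. For $k=j-1$ or $k=j$, this requires $Z_j=0$. For $k=j+1$, it gives a second zero mode, which happens only in higher codimension. For these three types, which are the only ones we need, we may thus count maps $\phi$ instead of solutions $\psi$.

Introduce ghosts $\eta^i,\chi_i$ and multipliers $B_i$. Let $Q\phi=\eta$, $Q\chi=B$ and $Q^2=0$, and let $\bar Q$ act in the same way on the conjugate fields. Solutions of (\ref{nic}) are counted by the weight:
\[
\exp\Big[i\int d^2z\,\big(Q(\chi_iE^i)+{\rm c.c.}\big)\Big].
\]
Each pair $(\phi,\eta)$ or $(B,\chi)$ carries a factor $1/\pi$ in the measure, and the phase of the ghost bilinears is chosen so that Jacobians are positive. We write $\vev{\cdots}_{j,k}$ for the integral over maps of type $(j,k)$, averaged over $A$ and not further normalized. Two operators play a role:
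\begin{equation}
\CO=g_{i\bar k}\,\eta^i\bar\eta^k,\qquad K^a=\chi_iv_a^i .
\end{equation}
Here $g_{i\bar k}=\d_i\d_{\bar k}\log(1+|\phi|^2)$ is the Fubini-Study metric, for which a projective line has area $\pi$. We now evaluate three amplitudes.

For type $(j,j)$ there is exactly one solution. For type $(j+1,j)$ the solutions are $\psi_j+c\,\psi_{j+1}$. As $c$ varies, their value at a given point sweeps a projective line once, and an insertion of $\CO$ measures its area divided by $\pi$. Hence, for any $L$:
\begin{equation}
\vev{1}_{j,j}=1,\qquad \vev{\CO}_{j+1,j}=1 .
\label{top}
\end{equation}

For type $(j,j+1)$ there is one more equation than unknowns. Insert $|\chi_i\d_\epsilon E^i|^2$, where $\epsilon$ is the parameter of eq.(\ref{lelong}). The integral over $B$, $\chi$ and $\eta$ gives:
\[
\pi\int D\phi\ \delta(E)\,\big|\det(\d_\phi E,\d_\epsilon E)\big|^2
=\pi\sum_{\epsilon_0}\delta^{(2)}(\epsilon-\epsilon_0).
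\]
This is the right hand side of eq.(\ref{lelong}). As $\delta A$ is arbitrary, we obtain:
\begin{equation}
\overline{\frac{\delta^2\log|Z_j|^2}{\delta A^a(z)\,\delta\bar A^c(w)}}
=\vev{K^a(z)\bar K^c(w)}_{j,j+1}.
\label{mixed}
\end{equation}
For $j=0$ and $z\neq w$, the left hand side is $\pi^{-2}\,\overline{\vev{J^a_z(z)J^c_\zb(w)}^c_A}$, the quenched correlation function of opposite chiralities. Let us insert (\ref{mixed}) in (\ref{heat}). The left hand side of (\ref{heat}) is $2Lt^2\rho_j$ and the area is $2\pi L$, so that:
\begin{equation}
\rho_j=\vev{\bar\CO}_{j,j+1},\qquad \bar\CO\equiv\pi^2\sigma^2\sum_aK^a\bar K^a .
\label{rho}
\end{equation}

It remains to perform the average. The field $A^a$ couples to $H^a=QK^a$, and the Gaussian integral adds $\pi\sigma\int d^2z\sum_aH^a\bar H^a$ to the action. The vector fields satisfy:
\begin{equation}
\sum_av_a^i\,\overline{v_a^k}=g^{i\bar k},
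\label{compl}
\end{equation}
because both sides are $SU(N)$ invariant and agree at $\phi=0$. One covariant derivative of (\ref{compl}) shows that $\sum_a\nabla_lv_a^i\,\overline{v_a^k}=0$. A second shows that $\sum_a\nabla_lv_a^i\,\overline{\nabla_mv_a^k}$ is the Riemann tensor ${\cal R}$. Now write $H^a=B'_iv_a^i-\chi_i\nabla_lv_a^i\,\eta^l$, with $B'_m=B_m+\chi_i\Gamma^i_{lm}\eta^l$. The cross terms in $\sum_aH^a\bar H^a$ drop out, and the integral over $B'$ leaves:
\begin{equation}
S=\int d^2z\Big[\frac t\pi\,g_{i\bar k}D_\zb\phi^i\,\overline{D_\zb\phi^k}
+i\big(\chi_i\nabla_\zb\eta^i+{\rm c.c.}\big)
+\pi\sigma\,{\cal R}\,\chi\eta\bar\chi\bar\eta\Big].
\label{sigma}
\end{equation}

This is the $(2,2)$ supersymmetric $CP^{N-1}$ model in its topological form \cite{W}, with holonomy $e^{2\pi i\al}$ around the circle. On a flat cylinder the twist is only a renaming of the fermions, which have the same periodicity as $\phi$. In the general model, instantons and anti-instantons have actions $t_+$ and $t_-$, and only $t=t_++t_-$ enters the local dynamics. Here $t_+=0$ and $t_-=t$.

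The smearing of the disorder is a cut-off for (\ref{sigma}) which preserves $Q$, $\bar Q$ and $SU(N)$. It also preserves the two ghost numbers in perturbation theory. Up to rescalings of the fields and a topological term, the only counterterm with these symmetries is $Q\bar Q(g^{i\bar k}\chi_i\bar\chi_k)$, which renormalizes $t$. We therefore identify the scaling limit with that of the usual supersymmetric model.

\bigskip
\noindent {\it iii) The ground states.}

We use the following results on the sigma model \cite{Gap,CV}. Their extension to a flavour holonomy, which preserves the four supercharges and does not change the chiral ring, is in ref.\cite{CGV}.

(a) The model is massive. On a circle it has $N$ supersymmetric ground states, one for each ghost number modulo $N$. If one keeps track of the instanton number, they unfold into states $|j\rangle$, $j\in\mathbb Z$, one for each ghost number. The matrix $C$ of $\CO$ between them acts as $C|j+1\rangle=|j\rangle$. The chiral ring relation says that $\CO^N$ is a constant, of modulus $(\Lambda R)^N$.

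(b) Write the variation of the action as
\[
\delta S=\int\frac{d^2z}{\pi}\big(\delta t_+\,\CO^{(2)}+\delta t_-\,Q\bar Q\,\bar\CO\big),
\]
where the descendant $\CO^{(2)}d^2z$ of $\CO$ is the pull-back of the K\"ahler form. The matrix $\bar C$ of $\bar\CO$ is then the adjoint of $C$. On a circle of length $2\pi$, the curvature of the bundle of ground states is $-[C,\bar C]$. This is the $tt^*$ equation. With $\vev{j|j}=e^{-w_j(t)}$, it reads:
\begin{equation}
\d_t^2w_j=\tilde\rho_{j-1}-\tilde\rho_j,\qquad \tilde\rho_j=e^{w_{j+1}-w_j},
\label{cv}
\end{equation}
where $\tilde\rho_j$ is the eigenvalue of $C\bar C$ on $|j\rangle$.

The operator $\bar\CO$ of (b) is the one we met in eq.(\ref{rho}), with the same normalization. Indeed, before the integration over $B$, the coupling enters only through $\pi\sigma\int d^2z\,Q\bar Q\sum_aK^a\bar K^a$, and $|\d_t\sigma|=\sigma^2$. The sign is fixed by the positivity of $\rho_j$ and of $\tilde\rho_j$.

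Consider now the amplitudes as $L\to\infty$. The left half of the cylinder, with the condition $j$, produces a state of definite ghost number. This number changes by one unit with $j$, since the index does. Only the component along one ground state survives, which we label $|j\rangle$, and it does not vanish because $\vev1_{j,j}=1$. The same holds for the right half. The normalizations of the boundary states and the topological term cancel in the ratio:
\begin{equation}
\tilde\rho_j=\frac{\vev{\CO}_{j+1,j}\ \vev{\bar\CO}_{j,j+1}}{\vev1_{j,j}\ \vev1_{j+1,j+1}}=\rho_j .
\end{equation}
The last equality follows from eqs.(\ref{top},\ref{rho}). Together with eq.(\ref{cv}) and the chiral ring relation, it gives:
\begin{equation}
\d_t^2\log\rho_j=2\rho_j-\rho_{j+1}-\rho_{j-1},\qquad \prod_{j=1}^N\rho_j=\mu^{2N}.
\label{second}
\end{equation}
The sign and the coefficient agree with the one dimensional formula (\ref{hirota}), which was obtained without supersymmetry.

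\section{The quenched generating function.}

\noindent {\it i) Integration of the equations.}

By eqs.(\ref{defs}) and (\ref{second}), the combination $\d_t\log\rho_j+\ga_j-\ga_{j+1}$ does not depend on $t$. We evaluate it at weak disorder. There $F_j\to0$, so that $\ga_j\to\al_j$. The smallest action of a sample with $Z_j=0$ is $t\Delta_j$, as shown in the Appendix, so that $\d_t\log\rho_j\to-\Delta_j$. The combination therefore vanishes, which gives (\ref{toda}).

Using (\ref{toda}), the derivative of the right hand side of (\ref{main}) is:
\[
2\sum_{j=1}^N(\ga_{j+1}\rho_j-\ga_j\rho_{j-1})=2(\ga_{N+1}-\ga_1)\rho_0=-2\rho_0 .
\]
By eq.(\ref{ff}) this equals $\d_t\CF$. The two sides of (\ref{main}) also agree at $t=\infty$, hence for all $t$.

Uniqueness is a theorem of Mochizuki \cite{Mo}: a positive solution of (\ref{second}) which exists for all $\mu>0$ is determined by the limits of $\log\rho_j/\log\mu$ at $\mu=0$. Here these limits are $2N\Delta_j$.

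\bigskip
\noindent {\it ii) Two explicit formulas.}

The solution can be built from the one dimensional one. Divide $\tau_j$ in eq.(\ref{tau}) by its leading term, $I=\{i\leq j\}$. Any other set $I$ is obtained by removing $r$ indices $q\leq j$ and adding $r$ indices $p>j$. The Cauchy determinant formula then gives:
\begin{equation}
\hat\tau_j=\sum_{r\geq0}\ \sum_{\substack{q_1<\cdots<q_r\leq j\\ j<p_1<\cdots<p_r}}
\det\Big(\frac1{\al_{q_k}-\al_{p_l}}\Big)^2\
\prod_{k=1}^r\mathop{\rm Res}_{\al_{p_k}}G_j\ \mathop{\rm Res}_{\al_{q_k}}G_j^{-1},
\label{series}
\end{equation}
with $G_j(\lambda)=e^{t\lambda}\prod_{i\leq j}(\al_i-\lambda)/\prod_{k>j}(\lambda-\al_k)$.

Take for the $\al_i$ the levels of the cylinder with $-NM<i\leq NM$, set $t=2N\log(M/\mu)$, and let $M\to\infty$. Up to a constant factor, which drops out of (\ref{series}), $G_j$ tends to:
\begin{equation}
G_j(\lambda)=\mu^{-2N\lambda}\prod_{k=j+1}^{j+N}\frac{\Gamma(\lambda-\al_k)}{\Gamma(1+\al_k-\lambda)} .
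\label{gj}
\end{equation}
The residues at a distance $n$ from the gap are bounded by $({\rm const})^n/(n!)^{2N}$, uniformly in $M$, and the Cauchy determinant is at most $\Delta_j^{-r}$. The series therefore converges for all $\mu$, and the limit can be taken term by term.

By eq.(\ref{hirota}), $\log\tau_j$ is concave in $t$. The limit $\hat\tau_j$ is thus log-concave, analytic and not identically zero, so it has no real zero. It is also periodic in $j$. Hence $F_j=\d_t\log\hat\tau_j$ defines a regular solution of (\ref{toda}). Its behavior at small $\mu$ is:
\begin{equation}
\rho_j\simeq\mu^{2N\Delta_j}\,\frac{c_{j+1}}{c_j},\qquad
c_j=\prod_{k=j+1}^{j+N-1}\frac{\Gamma(\al_j-\al_k)}{\Gamma(1-\al_j+\al_k)} .
\label{uv}
\end{equation}
It is therefore the solution we want, and:
\begin{equation}
\CF=\frac N{12}-\sum_{j=1}^N\al_j^2-\frac\mu N\,\d_\mu\log\hat\tau_0 .
\label{fuv}
\end{equation}
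Series of this kind are known for Painlev\'e and Toda tau functions \cite{Kyiv}, and so are the constants $c_j$ \cite{TW,GIL}. Writing the residues as contour integrals shows that $\hat\tau_0$ is analytic at $\al=0$.

A second formula is better suited to large $\mu$. Let $\omega=e^{2\pi i/N}$, and let $s_k$ be the $k$-th elementary symmetric function of $e^{2\pi i\al_1},\ldots,e^{2\pi i\al_N}$. Let $D_j=\det(1-{\cal K}_j)$ be the Fredholm determinant on the positive half-line with kernel:
\begin{equation}
{\cal K}_j(p,q)=\frac i{2\pi}\sum_{k=1}^{N-1}s_k\,\omega^{k(j+1/2)}\,
\frac{e^{-N\mu[(1-\omega^k)p+(1-\omega^{-k})/p]}}{q-\omega^kp}.
\end{equation}
Tracy and Widom \cite{TW} showed that
\begin{equation}
\rho_j=\mu^2\,\frac{D_{j+1}D_{j-1}}{D_j^2},\qquad
\ga_j=\frac{N+1-2j}{2N}+\d_t\log\frac{D_j}{D_{j-1}}
\label{fred}
\end{equation}
solves (\ref{toda}), and that it has the behavior (\ref{uv}) in a region which includes all small $s_k$. In that region it coincides with our solution. Both are analytic in $\al$, so they coincide everywhere.

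For $N=2$, set $\rho_1=\mu^2e^{2u}$ and $r=8\mu$. Then $u(r)$ is the Painlev\'e III function of ref.\cite{MTW}:
\[
u''+\frac{u'}r=\frac12\sinh2u,\qquad
u\simeq\frac2\pi\cos(2\pi\al_1)\,{\rm K}_0(r)\quad{\rm as}\ r\to\infty ,
\]
where ${\rm K}_n$ denotes the modified Bessel function. Our result becomes:
\begin{equation}
\ga_1=-\ga_2=\frac{1+ru'}4,\qquad
\CF=\frac16-\frac{(1+ru')^2}8+\frac{r^2}{16}\cosh2u .
\end{equation}

\bigskip
\noindent {\it iii) The crossover.}

Define $\kappa(\mu)$ by $\CF(\al)=\CF(0)-\kappa\sum_j\al_j^2+O(\al^3)$. It is the quenched current two-point function at zero momentum, divided by its pure value. The formula of ref.\cite{B} corresponds to $\kappa=1$.

At small $\mu$ we keep the terms of (\ref{series}) with $r=1$, $1\leq p\leq N$ and $-N<q\leq0$. Set $t_R=-2N\log\mu$, the inverse of the running coupling. For $\al$ of order $1/t_R$, and to leading order in $t_R$, their sum is $-e^{-t_R}f(\al)f(-\al)$, where:
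\[
f(\al)=\sum_{i=1}^N\frac{e^{t_R\al_i}}{\prod_{k\neq i}(\al_i-\al_k)}
=\frac{t_R^{N-1}}{(N-1)!}+\frac{t_R^{N+1}}{2(N+1)!}\sum_j\al_j^2+\cdots
\]
Eq.(\ref{fuv}) then gives:
\begin{equation}
1-\kappa\simeq\frac{2\,t_R^{2N}\,e^{-t_R}}{(N-1)!\,(N+1)!}.
\label{kuv}
\end{equation}
The correction to the algebraic formula is thus invisible at any order of perturbation theory.

At large $\mu$ we use $\log D_j\simeq-\tr{\cal K}_j$, that is:
\[
\log D_j\simeq\sum_{k=1}^{N-1}\frac{\omega^{jk}s_k}{2\pi\sin(\pi k/N)}\,{\rm K}_0(2\pi m_kR),\qquad
m_k=\frac{2N\Lambda}\pi\sin\frac{\pi k}N .
\]
The Lyapunov exponents become equally spaced, with spacing $1/N$, and independent of the flux. Inserting (\ref{fred}) in (\ref{main}), we find:
\begin{equation}
\CF=2N\mu^2+\frac1{12N}+\frac{2\mu}\pi\sum_{k=1}^{N-1}s_k\,{\rm K}_1(2\pi m_kR)+\cdots
\label{fir}
\end{equation}
The dots stand for terms of second order in the exponentials.

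The first term is a bulk free energy, $N\Lambda^2/\pi$ per unit area. The second is a Casimir term with central charge $1/N$ per replica. The infrared theory $U(1)\times SU(n)_N$ of ref.\cite{NTW} has $c=1+N(n^2-1)/(N+n)=n/N+O(n^2)$, in agreement with this value. At large $N$ we have $m_1\to2\Lambda$, and the terms $k=1,N-1$ become $\frac{2m_1R}\pi\sum_j\cos(2\pi\al_j)\,{\rm K}_1(2\pi m_1R)$. This is the leading finite size correction for $N$ free Dirac fermions of mass $m_1$, as expected from the self-consistent Born approximation. Neither fact was used in the derivation.

Since $s_1=N-2\pi^2\sum_j\al_j^2+\cdots$, eq.(\ref{fir}) gives for $N\geq3$:
\begin{equation}
\kappa\simeq8\pi\Lambda R\ {\rm K}_1(2\pi m_1R),
\label{kir}
\end{equation}
and half of this for $N=2$. So $\kappa$ goes from one to zero. All the higher correlation functions generated by $\CF$ also vanish exponentially at large $R$.

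Let us finally return to the plane. By gauge invariance, the quenched two-point functions in momentum space are the pure ones multiplied by a single function $\Pi(p^2)$. Eqs.(\ref{pw},\ref{mixed}) express it as:
\begin{equation}
\Pi(p^2)\,\delta^{ac}=\delta^{ac}-\pi\int d^2z\ e^{i(p_1x+p_2y)}\,\vev{K^a(z)\bar K^c(0)}_{0,1}.
\end{equation}
The $K^a$ are fermionic fields of a massive theory, so their correlation function decays exponentially. Hence $\Pi$ is analytic near real momenta, and $\Pi(0)=\lim_{R\to\infty}\kappa=0$. This zero cancels the pole of the pure chiral function, which is proportional to $(p_1-ip_2)^2/p^2$. We conclude that $\overline{\vev{J^a_z(z)J^c_z(0)}^c_A}$ behaves as $\delta^{ac}/z^2$ only for $\Lambda|z|\ll1$, and that it decays exponentially at large distance.

The disagreement between refs.\cite{B} and \cite{NTW} is now easy to locate. The Wick theorem was applied in ref.\cite{B} to the expansion of $(\d_\zb+{\rm ad}A)^{-1}$ in powers of $A$. This expansion diverges beyond the first zero of the determinant, and a Gaussian field always reaches that far.

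We have not obtained the full momentum dependence of $\Pi$, which by eq.(\ref{mixed}) is a form factor problem in the sigma model. We have not treated the averages of products of correlation functions either.

\section{Appendix.}

Here we compute $\rho_j$ at weak disorder by the saddle point method, without using the results of Section 2 iii). The exponent was needed in Section 3 i). The prefactor is an independent test.

Let $2D_z=\d_x+h$ and $2D_\zb=\d_x-h$ act on $\phi$, and define:
\[
\Sigma(x)=\oint\frac{dy}{2\pi}\ {\rm Re}\,\frac{\psi^\dagger h\psi}{\psi^\dagger\psi},
\qquad{\rm so\ that}\qquad
\d_x\Sigma=\oint\frac{dy}\pi\Big(|D_z\phi|^2-|D_\zb\phi|^2\Big).
\]
For a map of type $(j,j+1)$, $\Sigma$ goes from $\al_j$ to $\al_{j+1}$. The bosonic part of the action (\ref{sigma}) is therefore:
\begin{equation}
t\Delta_j+t\int\frac{d^2z}\pi\,|D_z\phi|^2 .
\end{equation}
Its minimum, as $L\to\infty$, is $t\Delta_j$. It is reached when $\phi$ is the line through $e_j+c\,e^{\Delta_jx}e_{j+1}$, with $c$ a complex constant.

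A translation in $y$ acts on this configuration as a colour rotation, so the fluctuations separate into complex modes $\xi(x)$. In an orthonormal frame each mode has the action $\frac t2\int dx\,|\d_x\xi+\nu(x)\xi|^2$, and its ghost operator is $\d_x-\nu(x)$. The modes are of two kinds:
\[
\nu=\al_i-\Sigma(x)\quad(i\not\equiv j,\,j+1\ {\rm mod}\ N),\qquad
\nu=n+\al_j+\al_{j+1}-2\Sigma(x)\quad(n\in\mathbb Z).
\]
The first are normal to the projective line which contains the saddle point, and the second are tangent to it.

Only the mode $n=0$ has a frequency which changes sign. It carries the collective coordinate $c$ and the ghost zero mode which saturates $\bar\CO$. It is the two-channel case of Section 1 iii), and it contributes $\Delta_j^2e^{-t\Delta_j}$.

Take any other mode, and let $\nu_\mp$ be its frequencies at the left and right ends. Suppose that $\nu>0$. Then $\xi$ must vanish at the right end of the sample, while the pure region on the left gives it the weight $e^{-t\nu_-|\xi|^2}$. The ghost determinant, $\exp\int\nu\,dx$, is the factor which turns the bosonic weight into the transition probability of an Ornstein-Uhlenbeck process. The integral is thus the total initial weight, $\pi/t\nu_-$, times the final density at the origin, $t\nu_+/\pi$. The mode contributes $\nu_+/\nu_-$. For $\nu<0$ the two ends are exchanged, and it contributes $\nu_-/\nu_+$.

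A tangent mode gives $\frac{|n|+\Delta_j}{|n|}\cdot\frac{|n|}{|n|-\Delta_j}$. These are the factors which the formula for normal modes would assign to the missing levels $i\equiv j,\,j+1$. Collecting all modes:
\begin{equation}
\rho_j\simeq\Delta_j^2\,e^{-t\Delta_j}\prod_{i<j}\frac{\al_i-\al_{j+1}}{\al_i-\al_j}
\prod_{k>j+1}\frac{\al_j-\al_k}{\al_{j+1}-\al_k}.
\end{equation}
With $M\propto R/\ell$ Fourier modes on each side, the products give exactly eq.(\ref{uv}), with $\mu^{2N}=M^{2N}e^{-t}$.

We thus recover the running of the coupling, and also the constants $c_{j+1}/c_j$ as functions of the flux. In Section 3 these constants were fixed by regularity at large distance. By the uniqueness theorem, any other value with the same product would have made the solution of (\ref{toda}) singular at a finite radius.

\end{document}
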